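\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\DeclareMathOperator{\sgn}{sgn}

\title[The maximal directional Hilbert transform]{A short proof of the lower bound for the maximal directional Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\HH_U$ be the maximal directional Hilbert transform associated with a finite set $U$ of unit vectors in $\RR^n$, $n\geq 2$. We give a short, self-contained proof of the theorem of {\L}aba, Marinelli and Pramanik, due to Karagulyan for $n=p=2$, that the norm of $\HH_U$ on $L^p(\RR^n)$ is at least a constant times $\sqrt{\log \#U}$ for every $1<p<\infty$. The proof uses Plancherel's theorem and the Riemann--Lebesgue lemma. It produces one bounded test function that serves for all $p$, and gives
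\[ \|\HH_U\|_{p\to p}\geq \tfrac16\sqrt{\log_2\#U} \]
regardless of the exponent and the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Hilbert transforms taken along a variable direction are closely tied to Kakeya-type maximal functions and to the pointwise convergence of Fourier series; see \cite{Lacey-Li} and the survey \cite{DPP-survey}. This note concerns the case in which the direction may be chosen freely, at each point, from a prescribed set.
\vskip0.1in
\noindent For $v\in\mathbb S^{n-1}$, $U\subseteq\mathbb S^{n-1}$ and a Schwartz function $f$ on $\RR^n$, put
\[
\HH_vf(x):=\frac1\pi\,\mathrm{p.v.}\int_{\RR} f(x-tv)\,\frac{dt}{t},
\qquad
\HH_Uf(x):=\sup_{v\in U}|\HH_vf(x)|.
\]
Each $\HH_v$ is bounded on $L^p(\RR^n)$ for $1<p<\infty$, and hence so is $\HH_U$ when $U$ is finite. The problem is to determine how the operator norm $\|\HH_U\|_{p\to p}$ grows with the cardinality $\#U$.
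\vskip0.1in
\noindent Upper bounds depend on the geometry of $U$. In the plane the norm is $O_p(\log\#U)$ for $2\leq p<\infty$ \cite{Demeter, DD}, and this improves to $O_p(\sqrt{\log \#U})$, for all $1<p<\infty$, on subsets of a fixed lacunary set of finite order \cite{DD, DPP}. For $L^2$ bounds in higher dimensions, see \cite{Kim-P}.
\vskip0.1in
\noindent There is also a lower bound that holds for every $U$. Karagulyan \cite{Karagulyan} proved that $\|\HH_U\|_{2\to2}\geq c\sqrt{\log\#U}$ when $n=2$. {\L}aba, Marinelli and Pramanik \cite{LMP} extended this to all $n\geq2$ and $1<p<\infty$, with a constant depending on $p$ and $n$. Both proofs rest on a rearrangement inequality for systems of functions indexed by a binary tree, and \cite{LMP} adds a combinatorial computation of the high even moments of the test function. For Hilbert transforms along homogeneous curves, Guo, Roos, Seeger and Yung \cite{GRSY} adapt Karagulyan's argument at $p=2$, and reach the other exponents by interpolating with upper bounds for lacunary families.
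\vskip0.1in
\noindent Our purpose is to prove the theorem of \cite{LMP} without tree systems, rearrangements, moment estimates or interpolation. The absolute constant in the statement is a by-product. Throughout, $\log=\log_2$.

\begin{thm}\label{main}
Let $n\geq2$ and let $U\subseteq \mathbb S^{n-1}$ be finite and nonempty. Then for every $1<p<\infty$,
\begin{equation}\label{main-bound}
\|\HH_U\|_{p\to p}\geq\frac16\sqrt{\log\#U}.
\end{equation}
\end{thm}

\noindent{\em Remarks:}
\begin{enumerate}[1.]
\item The lacunary examples above show that the order of growth in \eqref{main-bound} cannot be improved.
\vskip0.1in
\item We prove more: there is a function bounded by $1$ and supported in the unit cube whose maximal transform has integral at least $\frac16\sqrt{\log\#U}$ over that cube. The same holds on the torus; see the remark at the end of Section \ref{prop-section}.
\vskip0.1in
\item Since $\HH_U$ dominates $\HH_{U'}$ for every finite $U'\subseteq U$, the second theorem of \cite{LMP} follows at once.
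\end{enumerate}

\begin{thm}\label{infinite}
If $n\geq 2$ and $U\subseteq\mathbb S^{n-1}$ is infinite, then $\HH_U$ is unbounded on $L^p(\RR^n)$ for each $1<p<\infty$.
\end{thm}

\subsection{Notation and a preliminary reduction}
We write $Q=[0,1]^n$, and $\chi_E$ for the indicator function of $E$. With the convention $\widehat f(\eta)=\int f(x)e^{-i\eta\cdot x}\,dx$, one has
\begin{equation}\label{multiplier}
\widehat{\HH_vf}(\eta)=-i\sgn(v\cdot\eta)\,\widehat f(\eta),\qquad f\in L^2(\RR^n).
\end{equation}
The operator $\HH_v$ takes real functions to real functions. For finite $U$ we have $|\HH_Uf-\HH_Ug|\leq\sum_{v\in U}|\HH_v(f-g)|$, so by density $\|\HH_U\|_{p\to p}$ may be tested on any function in $L^2\cap L^p$.
\vskip0.1in
\noindent Theorem \ref{main} is trivial if $\#U=1$. From now on $U$ is a fixed finite set with $m:=\lfloor\log\#U\rfloor\geq1$. It suffices to find a measurable function $f$ such that
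\begin{equation}\label{goal}
|f|\leq\chi_Q\qquad\text{and}\qquad\int_Q\HH_Uf\geq\frac14\sqrt m.
\end{equation}
Indeed, $\|f\|_p\leq1$, while $\|\HH_Uf\|_p\geq\int_Q\HH_Uf$ by H\"older's inequality. Also $m\geq\frac12\log\#U$ and $4\sqrt2<6$.

\subsection{Overview of the proof}
For large $\lambda$, the operator $\HH_v$ sends a wave $a(x)\cos(\lambda\xi\cdot x)$ to approximately $\pm a(x)\sin(\lambda\xi\cdot x)$, with the sign of $v\cdot\xi$. At a given point $x$, take the $2r$ directions for which $\HH_vf(x)$ is largest, and choose $\xi$ so that the hyperplane $\xi^\perp$ bisects them. Adding the wave to $f$ raises $r$ of these $2r$ values. Thus we can gain $\frac12\int|a|$ on average by giving up half of the directions, and we can do so $m$ times. With amplitudes of size $m^{-1/2}$, the total gain is of order $\sqrt m$. To keep the sum of the waves bounded, we arrange for it to be the imaginary part of a product $\prod_{k=1}^m(1+ic_k/\sqrt m)$ with $-1\leq c_k\leq1$. Such a product has modulus at most $\sqrt e$.
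\vskip0.1in
\noindent Several of these ideas are borrowed. Placing successively faster waves on pieces of a cube, so that their signs select the direction, is the idea of Karagulyan \cite{Karagulyan}, who builds on work of Nikishin and Ul'yanov \cite{N-U} on the Haar system. The way we bound the integral of $|\sin|$ from below is also taken from \cite{Karagulyan}. Following a generic line across the hyperplanes $v^\perp$, as we do in Section \ref{geometric-section}, is the device used in \cite{LMP} to order sectors. Bounded complex Riesz products are classical, and were used by Salem and Zygmund \cite{S-Z} for lacunary series. The simplification here comes from two changes. Tracking the $r$-th largest value of $\HH_vf(x)$ replaces the tree and its rearrangement, and the Riesz product replaces all $L^p$ estimates for the test function.

\section{Ranked transforms}

\begin{defn}
For a real function $f\in L^2(\RR^n)$ and an integer $1\leq r\leq\#U$, let
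\begin{equation}\label{def-R}
R_rf(x):=\max_{\substack{V\subseteq U\\ \#V=r}}\ \min_{v\in V}\ \HH_vf(x).
\end{equation}
\end{defn}

\noindent This is the $r$-th largest of the real numbers $\HH_vf(x)$, $v\in U$, counted with multiplicity; no absolute values are taken. In other words, $R_rf(x)\geq t$ exactly when at least $r$ directions satisfy $\HH_vf(x)\geq t$. The function $R_rf$ lies in $L^2$, so it is integrable on $Q$. Note that $R_r0=0$ and $R_1f\leq\HH_Uf$.

\section{Proof of Theorem \ref{main}}

\subsection{The ingredients of the proof}
The proof consists of $m$ applications of the following proposition, which is proved in Section \ref{prop-section}.

\begin{prop}\label{halving}
Let $f,a\in L^2(\RR^n)$ be real, with $a=0$ outside $Q$, and let $r$ be a positive integer with $2r\leq\#U$. There are measurable functions $c_\lambda:\RR^n\to[-1,1]$, $\lambda>0$, with the following properties.
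\begin{enumerate}[(a)]
\item For every $g\in L^1(Q)$, we have $\int_Q g\,c_\lambda\to0$ as $\lambda\to\infty$.
\vskip0.1in
\item $\displaystyle\liminf_{\lambda\to\infty}\int_QR_r(f+ac_\lambda)\geq\int_QR_{2r}f+\frac12\int_Q|a|$.
\end{enumerate}
\end{prop}

\noindent The only geometric fact behind it is that a set of directions can be bisected. This is verified in Section \ref{geometric-section}.

\begin{lemma}\label{bisect}
For every $V\subseteq U$ with $\#V=2r$ there is $\xi_V\in\RR^n$, orthogonal to no vector of $U$, such that $v\cdot\xi_V$ is positive for $r$ of the vectors $v\in V$ and negative for the other $r$.
\end{lemma}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{halving}]
Let $\delta=m^{-1/2}$. We choose measurable functions $b_1,\dots,b_m$ with values in $[-1,1]$, one at a time, and define real functions $g_k,f_k$ by
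\[
g_k+if_k:=\chi_Q\prod_{j=1}^k(1+i\delta b_j),\qquad 0\leq k\leq m.
\]
These functions are bounded and vanish outside $Q$. They satisfy $g_0=\chi_Q$, $f_0=0$, and
\[
g_k=g_{k-1}-\delta f_{k-1}b_k,\qquad f_k=f_{k-1}+\delta g_{k-1}b_k.
\]
We claim that the choices can be made so that for $0\leq k\leq m$,
\begin{equation}\label{induction}
\int_Qg_k>\frac9{10}\qquad\text{and}\qquad\int_QR_{2^{m-k}}f_k\geq\frac9{20}\,k\delta.
\end{equation}
This is clear for $k=0$. Suppose that $1\leq k\leq m$ and that \eqref{induction} holds for $k-1$. Apply Proposition \ref{halving} with $f=f_{k-1}$, $a=\delta g_{k-1}$ and $r=2^{m-k}$, and take $b_k=c_\lambda$. By (a), $\int_Qg_k\to\int_Qg_{k-1}>\frac9{10}$ as $\lambda\to\infty$, so the first inequality holds for all large $\lambda$. By (b) and the strict inequality $\frac12\int_Q|a|>\frac9{20}\delta$, so does the second. Fixing one such $\lambda$ completes the induction.
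\vskip0.1in
\noindent For $k=m$ we obtain
\[
\int_Q\HH_Uf_m\geq\int_QR_1f_m\geq\frac9{20}\sqrt m,
\qquad
|f_m|\leq\Bigl(1+\frac1m\Bigr)^{m/2}\chi_Q\leq\sqrt e\,\chi_Q.
\]
Since $\sqrt e<\frac95$, the function $f=\frac59f_m$ satisfies \eqref{goal}.
\end{proof}

\section{Proof of Proposition \ref{halving}}\label{prop-section}

\subsection{A single wave}
We first record an asymptotic form of a familiar product rule for the Hilbert transform (Bedrosian's identity \cite{Bedrosian}).

\begin{lemma}\label{wave}
Let $a\in L^2(\RR^n)$ be real and let $v\cdot\xi\neq0$. Then, as $\lambda\to+\infty$,
\[
\HH_v\bigl[a(x)\cos(\lambda\xi\cdot x)\bigr]-\sgn(v\cdot\xi)\,a(x)\sin(\lambda\xi\cdot x)\longrightarrow0\quad\text{in }L^2(\RR^n).
\]
\end{lemma}

\begin{proof}
Let $a_\lambda(x)=a(x)e^{i\lambda\xi\cdot x}$. By \eqref{multiplier} and Plancherel's theorem,
\[
\bigl\|\HH_va_\lambda+i\sgn(v\cdot\xi)\,a_\lambda\bigr\|_2^2
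=(2\pi)^{-n}\int\bigl|\sgn(v\cdot\eta+\lambda v\cdot\xi)-\sgn(v\cdot\xi)\bigr|^2\,|\widehat a(\eta)|^2\,d\eta.
\]
This tends to $0$ by dominated convergence. Now take real parts.
\end{proof}

\subsection{Construction of the functions $c_\lambda$}
\begin{proof}[Proof of Proposition \ref{halving}]
List the subsets $V\subseteq U$ of cardinality $2r$ in any order. Let $E_V$ be the set of $x\in Q$ for which $V$ is the first subset attaining the maximum in the definition of $R_{2r}f(x)$. These finitely many measurable sets partition $Q$, and
\begin{equation}\label{top}
\HH_vf(x)\geq R_{2r}f(x)\qquad\text{for }x\in E_V,\ v\in V.
\end{equation}
With $\xi_V$ as in Lemma \ref{bisect}, define
\[
\xi(x):=\xi_V,\qquad c_\lambda(x):=\cos(\lambda\xi_V\cdot x),\qquad s_\lambda(x):=\sin(\lambda\xi_V\cdot x)\qquad\text{for }x\in E_V,
\]
and let all three functions vanish outside $Q$. As $\xi_V\neq0$, the Riemann--Lebesgue lemma applied to each $g\chi_{E_V}$ gives (a).
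\vskip0.1in
\noindent We turn to (b). Applying Lemma \ref{wave} to each $a\chi_{E_V}$ and summing over $V$, we see that
\[
\mathcal E_\lambda(x):=\sum_{v\in U}\Bigl|\HH_v(ac_\lambda)(x)-\sgn\bigl(v\cdot\xi(x)\bigr)\,a(x)s_\lambda(x)\Bigr|
\]
tends to $0$ in $L^2(\RR^n)$, and hence in $L^1(Q)$. Let $x\in E_V$. Whatever the sign of $a(x)s_\lambda(x)$, Lemma \ref{bisect} provides $r$ vectors $v\in V$ for which $\sgn(v\cdot\xi_V)\,a(x)s_\lambda(x)=|a(x)s_\lambda(x)|$. By \eqref{top}, each of them satisfies
\[
\HH_v(f+ac_\lambda)(x)\geq R_{2r}f(x)+|a(x)s_\lambda(x)|-\mathcal E_\lambda(x).
\]
The right side is therefore a lower bound for $R_r(f+ac_\lambda)(x)$, for almost every $x\in Q$. Since $|s_\lambda|\geq s_\lambda^2=\frac12(1-c_{2\lambda})$ on $Q$, integration gives
\[
\int_QR_r(f+ac_\lambda)\geq\int_QR_{2r}f+\frac12\int_Q|a|-\frac12\int_Q|a|\,c_{2\lambda}-\int_Q\mathcal E_\lambda.
\]
The last two integrals tend to $0$, the first of them by (a). This proves (b).
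\end{proof}

\noindent{\em Remark:} On $\mathbb T^n=\RR^n/\mathbb Z^n$, define $\HH_v$ by \eqref{multiplier} for $\eta\in2\pi\mathbb Z^n$. The conditions on $\xi_V$ are open and invariant under positive dilations, so we may take $\xi_V\in\mathbb Z^n$. With $\lambda\in2\pi\mathbb N$, and Parseval's identity in Lemma \ref{wave}, the proof then gives \eqref{goal} with $Q=\mathbb T^n$. Hence $\|\HH_U\|_{L^p(\mathbb T^n)\to L^q(\mathbb T^n)}\geq\frac16\sqrt{\log\#U}$ for all $1\leq p,q\leq\infty$.

\section{Proof of Lemma \ref{bisect}}\label{geometric-section}

\begin{proof}
Choose $\alpha\in\RR^n$ orthogonal to no vector of $U$. For $v,w\in U$, the vectors $v/(v\cdot\alpha)$ and $w/(w\cdot\alpha)$ differ unless $w=\pm v$. So for any $\beta$ outside a finite union of hyperplanes, the numbers $t_v=(v\cdot\beta)/(v\cdot\alpha)$ satisfy $t_v\neq t_w$ unless $w=\pm v$. Fix such a $\beta$, and note that
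\[
v\cdot(t\alpha-\beta)=(v\cdot\alpha)(t-t_v).
\]
For real $t\notin\{t_v:v\in U\}$, let $N(t)$ be the number of $v\in V$ for which this quantity is positive. When $t$ crosses $t_v$, only the signs belonging to $v$ and $-v$ change, so $N(t)$ changes by at most $1$. (If both vectors lie in $V$, it does not change.) The values of $N$ near $-\infty$ and near $+\infty$ add up to $2r$. Hence $N(t)=r$ for some $t\notin\{t_v:v\in U\}$, and we take $\xi_V=t\alpha-\beta$.
\end{proof}

\end{document}
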